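\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\crefname{claim}{Claim}{Claims}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{Recovering a Path by Rolling Balls along it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a path of bounded variation in \(\R^d\) is determined, up to tree-like equivalence, by the final points of contact of balls of all radii rolled along it. Equivalently, \(d\) explicit linear combinations of signature coefficients on each odd level determine the whole signature. We find the critical regularity for this phenomenon. Uniqueness holds for paths of finite \(p\)-variation when \(p<p_d\) and fails for \(p\)-rough paths when \(p>p_d\), where \(p_2=2\) and \(p_d=3/2\) for \(d\geq3\). Brownian motion is nevertheless almost surely determined by the final orientations of the balls, in every dimension. We also show that the hyperbolic development of Hambly and Lyons recovers the length of every tree-reduced path of bounded variation, and we recover the path itself by an explicit matrix factorisation. The proofs treat the inverse radius as a complex variable. They combine subharmonic functions, Wiener--Masani factorisation and a period problem on a hyperelliptic curve of infinite genus.
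\end{abstract}

\tableofcontents

\section*{Preamble}

This article was written by an AI system, with \cite{Med26} as its starting point. Its proofs do not depend on that paper. The origins of the ideas borrowed from elsewhere are recorded at the end of \cref{sec:motivation}.

\section{Motivation and historical context}
\label{sec:motivation}

The signature of a path in \(\R^d\) consists of \(d^n\) iterated integrals on each level \(n\). K.T.~Chen \cite{Che58} showed that it separates irreducible piecewise regular paths. B.~Hambly and T.~Lyons \cite{HL10} proved that it determines any path of bounded variation up to tree-like equivalence, and H.~Boedihardjo, X.~Geng, T.~Lyons and D.~Yang \cite{BGLY16} did the same for weakly geometric rough paths; see also \cite{STT26}. For Brownian motion, almost sure uniqueness is due to Y.~Le~Jan and Z.~Qian \cite{LQ13}. Recently F.~Medwed \cite{Med26} proved the length conjecture of \cite{CLN18}, which says that the norms of the signature levels give the length of the reduced path. All these results use the full signature. I.~Chevyrev and T.~Lyons \cite{CL16} replace it by unitary matrix developments, but the size of their matrices is unbounded.

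The length conjecture came from a much smaller object. Hambly and Lyons developed the rescaled path \(\lambda\gamma\) onto hyperbolic space. For \(\gamma\) of class \(C^2\) in arc length, they showed that the distance between the ends of the developed path is asymptotic to \(\lambda L(\gamma)\). They also showed that a \(2\times2\) development detects reduced lattice paths. T.~Lyons and W.~Xu \cite{LX17} reconstructed piecewise linear paths from the hyperbolic development. Boedihardjo and Geng \cite{BG23} used its \(\mathrm{SL}_2(\R)\) form to obtain the length of planar paths under a local condition on the direction, and W.~Dou \cite{Dou26} used it to recover turning numbers. The proof in \cite{Med26} gives up the fixed development and builds functionals adapted to each path. This leaves the following question.

\begin{quote}
Does this one development, as a function of the scaling parameter, already determine an arbitrary path and its length?
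\end{quote}

By analytic continuation, the hyperbolic development carries the same information as the rolling of balls of all radii along the path. Its endpoint has the Taylor coefficients
\begin{equation}\label{eq:coefficients}
\begin{aligned}
c_n(\gamma)&=\int_{t_1<\dots<t_{2n}}\langle \dd\gamma_{t_1},\dd\gamma_{t_2}\rangle\cdots\langle \dd\gamma_{t_{2n-1}},\dd\gamma_{t_{2n}}\rangle\in\R,\\
v_n(\gamma)&=\int_{t_0<\dots<t_{2n}}\dd\gamma_{t_0}\,\langle \dd\gamma_{t_1},\dd\gamma_{t_2}\rangle\cdots\langle \dd\gamma_{t_{2n-1}},\dd\gamma_{t_{2n}}\rangle\in\R^d .
\end{aligned}
\end{equation}
There is no algebraic reason for these to determine the signature. They amount to \(O(dN)\) numbers up to level \(N\), whereas the dimension of the group of truncated signatures grows exponentially in \(N\). The answer in fact depends on the regularity of the path. Set
\begin{equation}\label{eq:critical}
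p_2:=2,\qquad p_d:=3/2\quad\text{for }d\geq3 .
\end{equation}
We prove the following.
\begin{itemize}
\item For \(p<p_d\), the vectors \(v_n\) determine the signature of every path of finite \(p\)-variation. For each \(p>p_d\), there is a \(p\)-rough path which is not tree-like and returns every ball to its initial orientation (\cref{thm:uniqueness}).
\item Every tree-reduced path of bounded variation satisfies
\[
L(\gamma)=\limsup_{n\to\infty}\big((2n)!\,|c_n(\gamma)|\big)^{1/2n},
\]
and its arc length parametrisation is given by an explicit limit (\cref{thm:length}).
\item In every dimension, a Brownian path is almost surely determined by the final orientations of the balls (\cref{thm:brownian}), although it is too rough for the deterministic theorem.
\end{itemize}
The first and third statements strengthen the theorems of Hambly--Lyons and Le~Jan--Qian. The second sharpens the length conjecture for the projective norms over Euclidean space, replacing the norm of each even level by one fixed functional. It does not cover the Banach spaces and general tensor norms of \cite{Med26}. We do not decide the endpoint case \(p=p_d\).

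The exponent \(p_d\) arises as follows. For a complex scaling parameter of modulus at most \(R\), a path of finite \(p\)-variation takes about \(R^p\) unit steps in a group of holomorphic matrix functions. If its development is trivial, these steps form a loop, and we fill this loop with \(R^{2p}\) unit cells. The development is faithful on the levels below \(2p_d\), so each cell changes any unitary development by only \(O(R^{-2p_d})\). The total tends to zero when \(p<p_d\). For \(p>p_d\) we construct a coarsely embedded H\"older plane of entire matrix functions, and a large circle in this plane is the counterexample.

Several ideas come from other subjects. The count of cells resembles the one behind the H\"older exponent of S.~Wenger and R.~Young \cite{WY18} for maps into Carnot groups. The use of matrix factorisation to solve a Dirichlet problem for Hermitian metrics appears in \cite{CS93,Don92}. Real trees enter the theory of signatures in \cite{HL10,BGLY16}. For \(d\leq3\) and bounded variation, a scalar factor turns the \(2\times2\) form of the development into a system with non-negative Hamiltonian. The theories of de~Branges and Brodskii--Kisilevskii \cite{dB68,Bro71} then give uniqueness provided that the exponential type is as large as the length permits. That tree-reduced paths have this property is part of \cref{thm:length}. Our counterexample is modelled on finite-gap solutions of integrable equations \cite{BBEIM94} and on Sym's construction of surfaces from them \cite{Sym85}.

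\section{Preliminaries}
\label{sec:preliminaries}

Throughout, \(V=\R^d\) with \(d\geq2\), the Euclidean norm \(|\cdot|\) and the standard basis \(e_1,\dots,e_d\). Tensor powers carry the projective norm and matrices the operator norm. We write \(M^T\) for the transpose and \(M^*\) for the adjoint of a matrix. We denote by \(\C_+\) the open upper half-plane and set \(\D_R=\{|z|<R\}\) and \(\D_R^+=\D_R\cap\C_+\). Boundary values of bounded holomorphic functions are non-tangential limits, defined almost everywhere. The constant \(C\) may change from line to line.

\subsection{Rough paths, signatures and developments}

A \emph{\(p\)-rough path} always means a weakly geometric one, that is, a continuous path of finite \(p\)-variation in the free nilpotent group \(G^{\lfloor p\rfloor}(V)\). For \(p<2\) this is just a continuous path of finite \(p\)-variation in \(V\). We refer to \cite{Lyo98,FV10} for the facts in this paragraph. The signature \(S(X)=(S_n(X))_{n\geq0}\) turns concatenation \(\sqcup\) into multiplication and reversal into inversion. It satisfies
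\begin{equation}\label{eq:decay}
\|S_n(X)\|\leq\frac{(C_p\|X\|_{p\text{-var}})^n}{(n!)^{1/p}},
\end{equation}
with \(C_p\) depending only on \(p\) and \(d\). The function \((s,t)\mapsto\|X|_{[s,t]}\|^p_{p\text{-var}}\) is continuous and superadditive. For \(q>p\), a \(p\)-rough path lifts to a \(q\)-rough path with the same signature.

A rough path \(X\) is \emph{tree-like} if \(X=\psi\circ\phi\), where \(\phi\) is a continuous closed path in a real tree and \(\psi\) is a map on that tree. It is \emph{tree-reduced} if none of its restrictions to intervals of positive length is tree-like.

\begin{theorem}[\cite{HL10}, {\cite[Theorem 1.1]{BGLY16}}]\label{thm:HL}
A rough path has signature \(\mathbf 1\) if and only if it is tree-like.
\end{theorem}

We extend a linear map \(\Phi\colon V\to\mathrm{Mat}_n(\C)\) multiplicatively to tensors. Then \(\Phi(S(X)):=\sum_l\Phi(S_l(X))\) is the terminal value of the solution of \(\dd Y=Y\Phi(\dd X)\) started at the identity \(I\). We call \(\Phi\) \emph{admissible} if it has norm at most one and skew-Hermitian values, the size \(n\) being arbitrary. In this case \(\Phi(S(X))\) is unitary.

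\begin{lemma}[comp.~\cite{CL16}]\label{lem:separation}
If \(\Phi(S(X))=\Phi(S(Y))\) for all admissible \(\Phi\), then \(S(X)=S(Y)\).
\end{lemma}
\begin{proof}
Scaling \(\Phi\) gives \(\Phi(S_n(X)-S_n(Y))=0\) for each \(n\). This identity is polynomial in \(\Phi\), so it extends from skew-Hermitian to arbitrary complex matrices. Given a word \(i_1\dots i_n\), let \(\Phi(e_i)\) be the sum of the \((n+1)\times(n+1)\) matrix units \(E_{l,l+1}\) with \(i_l=i\). The entry \((1,n+1)\) is then the coefficient of that word.
\end{proof}

\subsection{The rolling transform}

Write \(\R^{d+1}=\R e_0\oplus V\), and set
\[
A(v):=ve_0^T-e_0v^T\in\mathfrak{so}(d+1),\qquad J:=\operatorname{diag}(1,-1,\dots,-1).
\]
For \(v\neq0\), the non-zero eigenvalues of \(A(v)\) are \(\pm i|v|\), and both are simple.

\begin{definition}[Rolling transform]
The \emph{rolling transform} of a rough path \(X\) is the entire function
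\[
U^X(z):=\sum_{n\geq0}z^nA(S_n(X)),
\]
that is, the terminal value of the solution of \(\dd U=zUA(\dd X)\) started at \(I\).
\end{definition}

For \(z>0\), the rotation \(U^X(z)\) describes the final orientation of a ball of radius \(1/z\) rolled along \(X\) without slipping or twisting. The vector \(U^X(z)e_0\) marks the final point of contact on the ball. Multiplying out gives
\begin{equation}\label{eq:endpoint}
U^X(z)e_0=\sum_{n\geq0}(-1)^n\big(c_n(X)z^{2n}e_0+v_n(X)z^{2n+1}\big),
\end{equation}
where \(c_n\) and \(v_n\) are the contractions \eqref{eq:coefficients} of \(S_{2n}\) and \(S_{2n+1}\). The function \(g=U^X\) satisfies
\begin{equation}\label{eq:symmetries}
g(0)=I,\qquad g(z)^Tg(z)=I,\qquad g(\bar z)=\overline{g(z)},\qquad g(-z)=Jg(z)J .
\end{equation}

\begin{definition}
Let \(\cG_R\) be the group, under pointwise multiplication, of bounded holomorphic maps \(g\colon\D_R\to\mathrm{Mat}_{d+1}(\C)\) satisfying \eqref{eq:symmetries}. Let \(\cG_\infty\) be the group of entire maps satisfying \eqref{eq:symmetries}. We set
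\[
u_g(z):=\log\|g(z)\|,\qquad |g|_R:=\sup_{\D_R}u_g,\qquad d_R(g,h):=|g^{-1}h|_R .
\]
\end{definition}

The function \(u_g\) is continuous, subharmonic and non-negative. It vanishes on the real axis and is symmetric about both axes. We have \(u_{gh}\leq u_g+u_h\) and \(u_{g^{-1}}=u_g\), so \(d_R\) is symmetric and satisfies the triangle inequality. By \eqref{eq:symmetries}, \(g'(0)=A(v)\) with \(v=g'(0)e_0\in V\). Hence
\begin{equation}\label{eq:slope}
\lim_{y\downarrow0}u_g(iy)/y=|g'(0)e_0| .
\end{equation}
For \(g=U^X\), the vector \(g'(0)e_0\) is the increment of the path.

If \(X\) is a \(p\)-rough path, \eqref{eq:decay} gives \(u_{U^X}(z)=O(1+|z|^p)\). The Hermitian part of \(zA(v)\) has norm \(|\Imag z||v|\). For a path \(\gamma\) of finite length \(L(\gamma)\), Gronwall's inequality therefore gives
\begin{equation}\label{eq:gronwall}
u_{U^\gamma}(z)\leq L(\gamma)\,|\Imag z| .
\end{equation}

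\subsection{Two spaces of non-positive curvature}

We refer to \cite{BH99} for the geometry in this subsection. Let \(\mathbb H^d=\{x\in\R^{d+1}\mid x^TJx=1,\ x^0>0\}\) be hyperbolic space, with \(\cosh\dist(x,x')=x^TJx'\). There is a constant \(\delta\) such that any four of its points satisfy
\begin{equation}\label{eq:four-point}
\begin{aligned}
&\dist(x_1,x_2)+\dist(x_3,x_4)\\
&\qquad\leq\max\{\dist(x_1,x_3)+\dist(x_2,x_4),\ \dist(x_1,x_4)+\dist(x_2,x_3)\}+\delta .
\end{aligned}
\end{equation}
Let \(T=\operatorname{diag}(1,i,\dots,i)\). For \(g\in\cG_\infty\) and \(y>0\), set \(\Gamma_g(y):=T^{-1}g(iy)T\). By \eqref{eq:symmetries} and \(T^2=J\), this matrix is real and satisfies \(\Gamma_g^TJ\Gamma_g=J\). It is connected to \(I\), so it is an isometry of \(\mathbb H^d\). Such an isometry \(\Gamma\) is a boost composed with a rotation, whence \(\log\|\Gamma\|=\dist(e_0,\Gamma e_0)\). Since \(T\) is unitary,
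\begin{equation}\label{eq:hyperbolic}
u_{g^{-1}h}(iy)=\dist\big(\Gamma_g(y)e_0,\Gamma_h(y)e_0\big).
\end{equation}
For \(g=U^X\) we obtain the hyperbolic development of \cite{HL10}, which solves
\begin{equation}\label{eq:boost}
\dd\Gamma=y\,\Gamma\hat A(\dd X),\qquad \hat A(v):=ve_0^T+e_0v^T .
\end{equation}

The second space is the set of positive definite Hermitian matrices, with the metric
\[
d_{\mathcal P}(MM^*,NN^*)=\ell(M^{-1}N),\qquad \ell(M):=\|\log(MM^*)\|_{\mathrm{HS}} .
\]
The function \(\ell\) is subadditive, and \(2\log\|M\|\leq\ell(M)\leq2\sqrt{d+1}\log\|M\|\) whenever \(M^TM=I\). This is a CAT(0) space, and the geodesic from \(I\) to \(P\) is \(\sigma\mapsto P^\sigma\). Thus, for \(\sigma\in[0,1]\),
\begin{equation}\label{eq:cat0}
d_{\mathcal P}(Q,P^\sigma)^2\leq(1-\sigma)d_{\mathcal P}(Q,I)^2+\sigma d_{\mathcal P}(Q,P)^2-\sigma(1-\sigma)d_{\mathcal P}(I,P)^2 .
\end{equation}
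The right-hand side vanishes when the three distances in it are in the proportion \(\sigma:(1-\sigma):1\).

\section{The uniqueness theorem and its proof}
\label{sec:uniqueness}

From now on, set \(k:=2p_d-1\). Thus \(k=3\) for \(d=2\), and \(k=2\) for \(d\geq3\).

\subsection{Technical prerequisites}

We first record that no information is lost up to level \(k\).

\begin{lemma}[Jets]\label{lem:jets}
For \(g\in\cG_R\), there is a unique \(j(g)\in G^k(V)\) such that
\[
g(z)=\sum_{n\leq k}z^nA(j(g)_n)+O(z^{k+1}).
\]
The map \(j\) is a homomorphism, and \(j(U^X)=S_{\leq k}(X)\). If \(|g|_R\leq a\), then \(\|j(g)_n\|\leq C(a,d)R^{-n}\) for \(n\leq k\).
\end{lemma}
\begin{proof}
By \eqref{eq:symmetries}, near zero we have \(\log g(z)=\sum_{n\geq1}z^nM_n\), where \(M_n\in A(V)\) for odd \(n\) and \(M_n\in\mathfrak{so}(V)\) for even \(n\). For \(n\leq k\), the map \(A\) sends the homogeneous Lie polynomials of degree \(n\) bijectively onto the corresponding space. This is clear for \(n=1\). For \(n=2\), it follows from \([A(v),A(w)]=wv^T-vw^T\). For \(n=3\) and \(d=2\), the basis \([e_1,[e_1,e_2]]\), \([e_2,[e_1,e_2]]\) is sent to \(-A(e_2)\), \(A(e_1)\).

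Taking logarithms now gives existence and uniqueness, and uniqueness gives the next two assertions. Finally, \(R^nj(g)_n\) is a fixed polynomial in the Taylor coefficients of \(g(R\,\cdot)\). These are bounded by \(e^a\) by Cauchy's estimate.
\end{proof}

The next lemma collects classical facts of Phragm\'en--Lindel\"of type. Its last part is a weak form of the Ahlfors--Heins theorem \cite{AH49}. We include a proof in Appendix~\ref{app:subharmonic}.

\begin{lemma}[Subharmonic functions]\label{lem:subharmonic}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{it:poisson} Let \(u\geq0\) be bounded and subharmonic on \(\D_R^+\). Assume that its boundary values exist almost everywhere and vanish on the diameter. Then, with an absolute constant \(C\),
\[
u(z)\leq C\,\frac{\Imag z}{R}\int_0^\pi u(Re^{i\theta})\,\dd\theta,\qquad z\in\D^+_{R/2}.
\]
\item\label{it:quadrant} Let \(u\) be continuous on a closed quadrant, subharmonic inside it and non-positive on its boundary. If the angular mean of \(\max(u,0)\) over \(|z|=r\) is \(o(r^2)\) as \(r\to\infty\), then \(u\leq0\).
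\item\label{it:type} Let \(u\) be continuous on \(\overline{\C_+}\) and subharmonic on \(\C_+\), with \(0\leq u(z)\leq C\Imag z\). Set \(\tau=\sup_{y>0}u(iy)/y\). Then, as \(R\to\infty\),
\[
\frac{u(iRs)}{Rs}\to\tau\qquad\text{and}\qquad\frac{u(Re^{i\theta})}{R}\to\tau\sin\theta ,
\]
in measure with respect to \(s\in[1,2]\) and \(\theta\in(0,\pi)\) respectively.
\end{enumerate}
\end{lemma}

The two directions of the theorem rest on the following two propositions, which we prove in \cref{sec:technical}.

\begin{proposition}[Contraction of \(\cG_R\)]\label{prop:contraction}
Let \(0<R<\infty\), \(g\in\cG_R\) and \(\sigma\in[0,1]\). There is a unique \(g^{[\sigma]}\in\cG_R\) such that
\[
g^{[\sigma]}\big(g^{[\sigma]}\big)^*=(gg^*)^\sigma\qquad\text{almost everywhere on }\partial\D_R^+ .
\]
We have \(g^{[0]}=I^{[\sigma]}=I\) and \(g^{[1]}=g\). Moreover, for \(h\in\cG_R\) and \(\sigma'\in[0,1]\),
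\[
d_R\big(g^{[\sigma]},h^{[\sigma]}\big)\leq\sigma\,d_R(g,h),\qquad
d_R\big(g^{[\sigma]},g^{[\sigma']}\big)\leq|\sigma-\sigma'|\,|g|_R .
\]
\end{proposition}

\begin{proposition}[A plane in \(\cG_\infty\)]\label{prop:plane}
Let \(p>p_d\). There are a map \(\R^2\ni x\mapsto g_x\in\cG_\infty\) and a constant \(C_0\) such that, for all \(x,x'\in\R^2\),
\begin{enumerate}[label=(\roman*)]
\item\label{it:upper} \(d_r(g_x,g_{x'})\leq C_0(1+|x-x'|\,r^p)\) for all \(r\geq1\);
\item\label{it:lower} \(g_x=g_{x'}\) implies \(|x-x'|\leq C_0\).
\end{enumerate}
\end{proposition}

\subsection{The proof of the uniqueness theorem}

\begin{theorem}[Uniqueness and its threshold]\label{thm:uniqueness}
Let \(d\geq2\), and let \(p_d\) be given by \eqref{eq:critical}.
\begin{enumerate}[label=(\roman*)]
\item\label{it:unique} Let \(1\leq p<p_d\), and let \(X,Y\) be continuous paths of finite \(p\)-variation in \(\R^d\). Then
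\[
v_n(X)=v_n(Y)\ \text{ for all }n\geq0\quad\Longleftrightarrow\quad U^X=U^Y\quad\Longleftrightarrow\quad S(X)=S(Y).
\]
\item\label{it:stable} Let \(1\leq p<p_d\) and \(N\geq1\). If \(X,Y\) have \(p\)-variation at most one and the Taylor series of \(U^X\) and \(U^Y\) agree up to order \(N\), then every admissible \(\Phi\) satisfies
\[
\|\Phi(S(X))-\Phi(S(Y))\|\leq C(d,p)\,N^{2-2p_d/p}.
\]
\item\label{it:sharp} For every \(p>p_d\), there is a \(1/p\)-H\"older \(p\)-rough path \(X\) over \(\R^d\) with \(U^X\equiv I\) and \(S(X)\neq\mathbf 1\).
\end{enumerate}
\end{theorem}

\begin{proof}
\noindent\textit{Stability.} We begin with \ref{it:stable}. Constants in this part depend only on \(d\) and \(p\). The path \(Z=X\sqcup\overleftarrow Y\) has \(p\)-variation at most \(2\), and \(U^Z=I+O(z^{N+1})\). By unitarity, it suffices to bound \(\|\Phi(S(Z))-I\|\).

Set \(R=cN^{1/p}\), where \(2C_pe^{1/p}c=1/2\). We may assume that \(N\geq k\) and \(R\geq1\), since the quantity to be bounded is at most \(2\). By \eqref{eq:decay} and \(n!\geq(n/e)^n\), we have \(\|U^Z-I\|\leq\sum_{n>N}2^{-n}\) on \(\D_R\). Hence
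\begin{equation}\label{eq:closing}
|U^Z|_R\leq1,\qquad j(U^Z)=\mathbf 1 .
\end{equation}

For \(g\in\cG_R\), define
\[
\varphi(g):=\exp\Phi(\log j(g)),
\]
where \(\log j(g)\) is regarded as a Lie polynomial of degree at most \(k\). This matrix is unitary. By \cref{lem:jets}, \(\varphi(g)=\sum_{n\leq k}\Phi(j(g)_n)+O(R^{-k-1})\) whenever \(|g|_R\leq2\). As \(j\) is a homomorphism, it follows that
\begin{equation}\label{eq:almost-hom}
\|\varphi(gh)-\varphi(g)\varphi(h)\|\leq CR^{-k-1}\qquad\text{if }|g|_R,|h|_R\leq1 .
\end{equation}

Cut \(Z\) into consecutive pieces \(Z_1,\dots,Z_{M-1}\) of \(p\)-variation at most \((2C_pR)^{-1}\). By superadditivity, this can be done with \(M\leq CR^p\). By \eqref{eq:decay} we have \(\|S_n(Z_i)\|\leq(2R)^{-n}\), so
\begin{equation}\label{eq:pieces}
|U^{Z_i}|_R\leq1,\qquad\|\Phi(S(Z_i))-\varphi(U^{Z_i})\|\leq CR^{-k-1}.
\end{equation}
Put \(g_0=g_M=I\) and \(g_i=U^{Z_1}\cdots U^{Z_i}\) for \(0<i<M\). By \eqref{eq:closing} and \eqref{eq:pieces}, consecutive elements of this loop are at distance at most one. In particular \(|g_i|_R\leq M\). We fill the loop by the grid
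\[
g_{i,l}:=g_i^{[l/M]},\qquad0\leq i,l\leq M .
\]
By \cref{prop:contraction}, neighbours in the grid are at distance at most one, and \(g_{i,l}=I\) if \(l=0\) or \(i\in\{0,M\}\). Attach to the edges the unitary matrices
\[
a_{i,l}=\varphi(g_{i-1,l}^{-1}g_{i,l}),\qquad b_{i,l}=\varphi(g_{i,l}^{-1}g_{i,l-1}).
\]
By \eqref{eq:almost-hom}, both \(a_{i,l}b_{i,l}\) and \(b_{i-1,l}a_{i,l-1}\) are within \(CR^{-k-1}\) of \(\varphi(g_{i-1,l}^{-1}g_{i,l-1})\). Let \(\Pi_l=a_{1,l}\cdots a_{M,l}\). Since \(b_{M,l}=b_{0,l}=I\), moving the factor \(b\) through a row from right to left gives
\[
\|\Pi_l-\Pi_{l-1}\|\leq CMR^{-k-1}.
\]
Now \(\Pi_0=I\), while \(\|\Pi_M-\Phi(S(Z))\|\leq CMR^{-k-1}\) by \eqref{eq:closing} and \eqref{eq:pieces}. Therefore
\[
\|\Phi(S(Z))-I\|\leq CM^2R^{-k-1}\leq CR^{2p-2p_d}\leq CN^{2-2p_d/p}.
\]

\medskip
\noindent\textit{Uniqueness.} In \ref{it:unique}, the implications from right to left are immediate. Suppose that \(v_n(X)=v_n(Y)\) for all \(n\). By \eqref{eq:endpoint}, the \(V\)-components of \(U^Xe_0\) and \(U^Ye_0\) agree. By orthogonality, so do the squares of their \(e_0\)-components. Both of these components equal \(1\) at zero, so \(U^Xe_0=U^Ye_0\).

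Let \(g=(U^X)^{-1}U^Y\). By \eqref{eq:hyperbolic}, \(u_g\) vanishes on the imaginary axis as well as on the real one. Since \(u_g=O(1+|z|^p)\) and \(p<2\), \cref{lem:subharmonic}\ref{it:quadrant} gives \(u_g\equiv0\). By Liouville's theorem, \(U^X=U^Y\).

Suppose next that \(U^X=U^Y\). After a common dilation, both paths have \(p\)-variation at most one. Letting \(N\to\infty\) in \ref{it:stable} and applying \cref{lem:separation} gives \(S(X)=S(Y)\).

\medskip
\noindent\textit{Sharpness.} It suffices to prove \ref{it:sharp} for \(p_d<p<3\), so that \(\lfloor p\rfloor\leq k\). Take \(g_x\) and \(C_0\) from \cref{prop:plane}, fix \(a>C_0\), and set
\[
x(t)=a(\cos t,\sin t),\qquad g_{s,t}=g_{x(s)}^{-1}g_{x(t)},\qquad0\leq s\leq t\leq2\pi .
\]
For \(0<t-s\leq1\) and \(r=(t-s)^{-1/p}\), \cref{prop:plane}\ref{it:upper} gives \(|g_{s,t}|_r\leq C\). Let \(X_{s,t}\) be the truncation of \(j(g_{s,t})\) to level \(\lfloor p\rfloor\). By \cref{lem:jets}, these elements satisfy Chen's identity, and \(\|(X_{s,t})_n\|\leq C(t-s)^{n/p}\). They are thus the increments of a \(1/p\)-H\"older rough path \(X\).

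Fix a real \(z\). By Cauchy's estimate on \(\D_r\) and by \eqref{eq:decay}, the matrices \(g_{s,t}(z)\) and \(U^{X|_{[s,t]}}(z)\) both equal
\[
\sum_{n\leq\lfloor p\rfloor}z^nA\big((X_{s,t})_n\big)+O\big((t-s)^{(\lfloor p\rfloor+1)/p}\big),
\]
uniformly as \(t-s\to0\). Both families are orthogonal and multiplicative, and the exponent in the error exceeds one. Telescoping along finer and finer partitions shows that they coincide. Hence \(U^{X|_{[s,t]}}=g_{s,t}\), and in particular \(U^X=g_{0,2\pi}=I\).

Suppose that \(S(X)=\mathbf 1\). By \cref{thm:HL}, \(X=\psi\circ\phi\) for a closed path \(\phi\) in a real tree. If \(\phi(s)=\phi(t)\), then \(X|_{[s,t]}\) is tree-like, so \(g_{s,t}=I\) and \(|x(s)-x(t)|\leq C_0<a\). Divide the circle into three equal closed arcs. The median in the tree of the images of the three division points lies in the image of each arc. We therefore find three points, one on each arc, at mutual distances less than \(a\). They lie in an open arc of angle \(2\pi/3\), and such an arc cannot meet all three closed arcs. This contradiction shows that \(S(X)\neq\mathbf 1\).
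\end{proof}

\begin{remark}
Since \(U^X\) is entire, balls of integer radii already suffice in \ref{it:unique}. For \(d\geq3\) and \(3/2<p<2\), the example in \ref{it:sharp} is an ordinary closed H\"older path in \(\R^3\), and all integrals along it are Young integrals.
\end{remark}

\section{Recovery of the length and of the path}
\label{sec:recovery}

\subsection{Paths of bounded variation}

A path of bounded variation which is not tree-like has the same signature as a tree-reduced one \cite{HL10,BGLY16}. The next theorem recovers this representative.

\begin{theorem}[Length and inversion]\label{thm:length}
Let \(\gamma\colon[0,L]\to\R^d\) be tree-reduced and parametrised by arc length. Put \(U=U^\gamma\), and let \(\rho(\lambda)\) be the distance between the ends of the hyperbolic development of \(\lambda\gamma\).
\begin{enumerate}[label=(\roman*)]
\item\label{it:length} We have
\[
\limsup_{\lambda\to\infty}\frac{\rho(\lambda)}{\lambda}=L\qquad\text{and}\qquad\lim_{R\to\infty}\frac1R\int_R^{2R}\Big|\frac{\rho(\lambda)}{\lambda}-L\Big|\,\dd\lambda=0 .
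\]
\item\label{it:scalar} We have \(\limsup_{n\to\infty}\big((2n)!\,|c_n(\gamma)|\big)^{1/2n}=L\).
\item\label{it:inversion} Let \(U_R^{[\sigma]}\) be the factor of \((UU^*)^\sigma\) on \(\D_R^+\) given by \cref{prop:contraction}. Then, uniformly in \(\sigma\in[0,1]\),
\[
\gamma(\sigma L)-\gamma(0)=\lim_{R\to\infty}\big(U_R^{[\sigma]}\big)'(0)\,e_0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write \(U_t=U^{\gamma|_{[0,t]}}\), \(U_{s,t}=U_s^{-1}U_t\) and \(u_{s,t}=u_{U_{s,t}}\). Define
\[
\tau(s,t):=\sup_{y>0}u_{s,t}(iy)/y .
\]

\noindent\textit{The length.} The function \(\tau\) is a pseudometric on \([0,L]\). By \eqref{eq:slope} and \eqref{eq:gronwall},
\begin{equation}\label{eq:tau-bounds}
|\gamma(t)-\gamma(s)|\leq\tau(s,t)\leq|t-s| .
\end{equation}
If \(\tau(s,t)=0\) with \(s<t\), then \(U_{s,t}e_0\equiv e_0\) by \eqref{eq:hyperbolic}. By \cref{thm:uniqueness,thm:HL}, \(\gamma|_{[s,t]}\) is then tree-like, which is excluded. So \(\tau\) is a metric. By \eqref{eq:tau-bounds} and compactness, it induces the usual topology.

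Given four times, \cref{lem:subharmonic}\ref{it:type} provides a single sequence \(y_n\to\infty\) along which \(u_{s,t}(iy_n)/y_n\to\tau(s,t)\) for all six pairs. Divide \eqref{eq:four-point} by \(y_n\) and use \eqref{eq:hyperbolic}. In the limit, \(\tau\) satisfies the four-point inequality with \(\delta=0\). A connected metric space with this property is a real tree \cite[Chapter 3]{Eva08}, and every arc in a real tree is a geodesic segment. Hence \(\tau\) is additive along \([0,L]\). For every partition \((t_i)\), we obtain
\[
\sum_i|\gamma(t_i)-\gamma(t_{i-1})|\leq\sum_i\tau(t_{i-1},t_i)=\tau(0,L)\leq L .
\]
Thus \(\tau(0,L)=L\), and in the same way \(\tau(s,t)=|t-s|\). Since \(\rho(\lambda)=u_{0,L}(i\lambda)\leq L\lambda\), \cref{lem:subharmonic}\ref{it:type} gives \ref{it:length}.

Let \(L'\) be the upper limit in \ref{it:scalar}. From \(|c_n|\leq L^{2n}/(2n)!\) we get \(L'\leq L\). By \eqref{eq:endpoint},
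\[
\cosh\rho(\lambda)=\sum_nc_n\lambda^{2n}=O\big(e^{(L'+\varepsilon)\lambda}\big)\qquad\text{for every }\varepsilon>0,
\]
so \ref{it:length} gives \(L\leq L'\).

\medskip
\noindent\textit{The path.} Fix \(s\leq t\), and let \(\alpha_1\geq\dots\geq\alpha_{d+1}\) be the singular values of \(U_{s,t}(z)\) for \(z\in\C_+\). By orthogonality, \(\alpha_i\alpha_{d+2-i}=1\). In particular \(\alpha_2\geq1\). The matrix \(A(v)\) acts on \(\Lambda^2\R^{d+1}\) as a skew-symmetric derivation with eigenvalues in \(\{0,\pm i|v|\}\). The argument for \eqref{eq:gronwall} therefore also gives \(\log(\alpha_1\alpha_2)\leq(t-s)\Imag z\).

At \(z=Re^{i\theta}\), \cref{lem:subharmonic}\ref{it:type} gives \(R^{-1}\log\alpha_1\to(t-s)\sin\theta\) in measure. It follows that \(R^{-1}\log\alpha_2\to0\), and hence
\[
R^{-1}\ell\big(U_{s,t}(Re^{i\theta})\big)\to2\sqrt2\,(t-s)\sin\theta\qquad\text{in measure}.
\]
Let \(g=U_{\sigma L}^{-1}U_R^{[\sigma]}\in\cG_R\). Apply \eqref{eq:cat0} with \(Q=U_{\sigma L}U_{\sigma L}^*\) and \(P=UU^*\). It shows that \(R^{-1}\ell(g(Re^{i\theta}))\to0\) in measure. Since \(u_g\leq\min\{\ell(g),2LR\}\), \cref{lem:subharmonic}\ref{it:poisson} and \eqref{eq:slope} yield
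\[
\big|(U_R^{[\sigma]})'(0)e_0-(\gamma(\sigma L)-\gamma(0))\big|=|g'(0)e_0|\leq\frac CR\int_0^\pi u_g(Re^{i\theta})\,\dd\theta\longrightarrow0 .
\]
Apply the same inequality to \((U_R^{[\sigma]})^{-1}U_R^{[\sigma']}\) and use \cref{prop:contraction}. This shows that the approximating paths are \(CL\)-Lipschitz in \(\sigma\), so the convergence is uniform.
\end{proof}

\subsection{Brownian motion}

Brownian motion is a \(p\)-rough path only for \(p>2\), where \cref{thm:uniqueness}\ref{it:sharp} applies. We show that the failure of uniqueness is confined to a null set.

\begin{theorem}[Brownian motion]\label{thm:brownian}
Let \(B\) be a standard Brownian motion on \([0,1]\) in \(\R^d\), \(d\geq2\), and let \(U^B\) be the rolling transform of its Stratonovich lift. There is a measurable map \(\Psi\colon\cG_\infty\to C([0,1],\R^d)\) such that \(B=\Psi(U^B)\) almost surely.
\end{theorem}

\begin{proof}
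Let \(B'\) be a conditionally independent copy of \(B\) given \(U^B\). Then \(B'\) is a Brownian motion and \(U^{B'}=U^B\). It suffices to prove that \(B_t=B'_t\) almost surely for each fixed \(t\in(0,1)\), because the conditional law of \(B\) is then a point mass. A prime will mark an object constructed from \(B'\), in its own filtration. With \(U_s\) and \(U_{s,t}\) as in the previous proof, put
\[
W=U_t^{-1}U'_t\in\cG_\infty,\qquad u=u_W,\qquad\bar u(z)=\E\,u(z).
\]

\noindent\textit{Step 1: \(\bar u\) grows subquadratically.} Extend \(B\) to \([0,\infty)\). By scaling, \(U_{s_1,s_2}(re^{i\theta})\) has the law of \(U_{r^2(s_2-s_1)}(e^{i\theta})\). The moment bounds for linear stochastic differential equations give \(\E\,\ell(U_s(e^{i\theta}))^2\leq C\) for \(s\leq1\) and all \(\theta\). By subadditivity,
\begin{equation}\label{eq:moments}
\E\,\ell(U_{s_1,s_2}(z))^2\leq C(1+|z|^4),\qquad0\leq s_1\leq s_2\leq1 .
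\end{equation}
Consequently \(\bar u\) is continuous and subharmonic, and \(\bar u(z)\leq C(1+|z|^2)\).

By Kingman's subadditive ergodic theorem, \(\ell(U_s(e^{i\theta}))/s\) converges in \(L^1\) to a constant \(\chi(\theta)\) as \(s\to\infty\). Thus \(r^{-2}\ell(U_{s_1,s_2}(re^{i\theta}))\to(s_2-s_1)\chi(\theta)\) in probability. By \eqref{eq:cat0}, at \(z=re^{i\theta}\) both \(U_tU_t^*\) and \(U'_t(U'_t)^*\) lie within distance \(o(r^2)\) of \((U_1U_1^*)^t\), in probability. Uniform integrability from \eqref{eq:moments} and dominated convergence now give
\begin{equation}\label{eq:subquadratic}
\int_0^\pi\bar u(re^{i\theta})\,\dd\theta=o(r^2).
\end{equation}

\noindent\textit{Step 2: the imaginary axis.} Fix \(y>0\), and write \(\Gamma_s=\Gamma_{U_s}(y)\) and \(x_s=\Gamma_se_0\). The vector \(\Gamma_s^T(e_0+e_1)\) lies on the forward light cone, so it has the form \(e^{b_s}(e_0+n_s)\) with \(n_s\in V\) and \(|n_s|=1\). From \eqref{eq:boost} and It\^o's formula,
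\begin{equation}\label{eq:sde}
\dd b=y\langle n,\dd B\rangle+\tfrac{d-1}2y^2\,\dd s,\qquad
\dd n=y(I-nn^T)\,\dd B-\tfrac{d-1}2y^2n\,\dd s .
\end{equation}
Hence \(b_t-b'_t=y(N_y-N'_y)\), where \(N_y:=\int_0^t\langle n,\dd B\rangle\) is a centred Gaussian variable of variance \(t\). We claim that
\begin{equation}\label{eq:tracking}
\E\,\big|u(iy)-y|N_y-N'_y|\big|\leq C\qquad\text{for all }y>0 .
\end{equation}

Let \(q_a=e_0\cosh a-e_1\sinh a\). Then \(b_s=\log\langle e_0+e_1,x_s\rangle=\lim_{a\to\infty}(\dist(x_s,q_a)-a)\). Set \(Z=\dist(x_t,x_1)-(b_1-b_t)\geq0\). Recall that \(x_1=x'_1\). Apply the triangle inequality and \eqref{eq:four-point} to the points \(x_t,x'_t,x_1,q_a\), and let \(a\to\infty\). This gives
\[
|b_t-b'_t|\leq\dist(x_t,x'_t)\leq|b_t-b'_t|+Z+Z'+\delta .
\]
The middle term is \(u(iy)\), so it remains to bound \(\E Z\). Write \(\Gamma_t^{-1}x_1=e_0\cosh\rho+\omega\sinh\rho\), with \(\rho=\dist(x_t,x_1)\). Brownian increments are independent and rotation invariant. Thus \(\omega\) is uniform on the unit sphere of \(V\) and independent of \(n_t\). Moreover,
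\[
e^{b_1-b_t}=\cosh\rho+\langle n_t,\omega\rangle\sinh\rho\geq e^\rho\,\frac{1+\langle n_t,\omega\rangle}{2}.
\]
Hence \(Z\leq-\log\frac{1+\langle n_t,\omega\rangle}2\). The expectation of this bound is finite and depends only on \(d\), which proves \eqref{eq:tracking}.

\medskip
\noindent\textit{Step 3: \(W\) has exponential type.} By \eqref{eq:tracking}, \(\bar u(iy)\leq C(1+y)\). Using \eqref{eq:subquadratic}, apply \cref{lem:subharmonic}\ref{it:quadrant} to \(\bar u-C(1+\Imag z)\) in the two upper quadrants. We obtain \(\bar u\leq C(1+\Imag z)\) on \(\C_+\). By Fatou's lemma, \(\liminf_{r\to\infty}r^{-1}\int_0^\pi u(re^{i\theta})\,\dd\theta\) is finite almost surely. By \cref{lem:subharmonic}\ref{it:poisson}, \(u(z)/\Imag z\) is then bounded on \(\C_+\).

Let \(\tau=\sup_{y>0}u(iy)/y\), which is a finite random variable. By \cref{lem:subharmonic}\ref{it:type} and Fubini's theorem, there is a deterministic sequence \(y\to\infty\) along which \(u(iy)/y\to\tau\) in probability. Along this sequence, \eqref{eq:tracking} gives
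\begin{equation}\label{eq:gap}
|N_y-N'_y|\to\tau\qquad\text{in probability}.
\end{equation}

\noindent\textit{Step 4: the type is zero.} We first show that \(N_y\) becomes independent of \(\tau\), as in the asymptotic form of Knight's theorem \cite[Chapter XIII]{RY99}. By \eqref{eq:sde}, the integral of \(n\) over any fixed time interval is \(O(1/y)\) in \(L^2\) as \(y\to\infty\). For \(\xi\in\R\) and a step function \(f\colon[0,1]\to V\), consider the martingale \(M=\int\langle\xi1_{[0,t]}n+f,\dd B\rangle\). Its bracket \([M]_1\) is bounded uniformly in \(y\) and converges in probability to \(\xi^2t+\int|f|^2\). Since \(\E\exp(iM_1+[M]_1/2)=1\), we obtain
\[
\E\big[e^{i\xi N_y}F\big]\to e^{-\xi^2t/2}\,\E F
\]
for \(F=\exp(i\int\langle f,\dd B\rangle)\). These variables are total in the \(L^2\) space of \(B\). Conditioning on \(B\) then extends the convergence to every bounded random variable \(F\). Thus \((N_y,\tau)\) converges in law to \((N,\tau)\), where \(N\) is a centred Gaussian variable of variance \(t\) independent of \(\tau\). The same holds for \((N'_y,\tau)\).

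Let \(\kappa(x,\tau)=\min(\tau,1)\cos(\pi x/\tau)\), with \(\kappa(x,0)=0\). This function is bounded and continuous on \(\R\times[0,\infty)\). By \eqref{eq:gap}, \(\kappa(N_y,\tau)+\kappa(N'_y,\tau)\to0\) in probability. Taking expectations gives
\[
0=2\,\E\,\kappa(N,\tau)=2\,\E\big[\min(\tau,1)\,e^{-\pi^2t/(2\tau^2)}\,1_{\tau>0}\big].
\]
So \(\tau=0\) almost surely. By \eqref{eq:slope}, \(|B_t-B'_t|\leq\tau=0\).
\end{proof}

\section{Proof of the technical propositions}
\label{sec:technical}

Both propositions use the following classical theorem, which we transfer from the disc to the half-disc by a conformal map.

\begin{theorem}[Wiener--Masani \cite{WM57}]\label{thm:WM}
Let \(P\) be a measurable function from \(\partial\D_R^+\) to the positive definite matrices, with \(P\) and \(P^{-1}\) bounded. There is a holomorphic matrix function \(F\) on \(\D_R^+\), with \(F\) and \(F^{-1}\) bounded, such that \(FF^*=P\) almost everywhere on the boundary. It is unique up to multiplication on the right by a constant unitary matrix.
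\end{theorem}

We call such an \(F\) a \emph{factor} of \(P\). We also use the reflection principle. If \(F\) and \(F^{-1}\) are bounded and holomorphic on \(\D_R^+\), and \(F\) is unitary almost everywhere on the diameter, then
\begin{equation}\label{eq:reflection}
F(\bar z)=\big(F(z)^*\big)^{-1}
\end{equation}
extends \(F\) holomorphically to \(\D_R\), by Morera's theorem.

\medskip
\noindent The section is organised as follows.
\begin{itemize}
\item In \cref{subsec:contraction}, we deduce \cref{prop:contraction} from \cref{thm:WM}.
\item In \cref{subsec:periods}, we construct a two-dimensional space of harmonic functions, defined up to sign, which vanish on the real axis and have order of growth close to \(p_d\).
\item In \cref{subsec:plane}, we turn these functions into entire matrix functions and prove \cref{prop:plane}.
\end{itemize}

\subsection{Construction of the contraction}
\label{subsec:contraction}

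\begin{proof}[Proof of \cref{prop:contraction}]
Let \(P=gg^*\) on \(\partial\D_R^+\), and let \(F\) be a factor of \(P^\sigma\). Since \(P=I\) on the diameter, \(F\) extends to \(\D_R\) by \eqref{eq:reflection}, and \(F(0)\) is unitary. There is thus exactly one factor with \(F(0)=I\). By \eqref{eq:symmetries},
\[
\overline{P(z)}^{\,-1}=P(z),\qquad J\,\overline{P(-\bar z)}\,J=P(z),
\]
and \(P^\sigma\) has the same symmetries. Hence \((F(z)^T)^{-1}\) and \(J\,\overline{F(-\bar z)}\,J\) are also factors of \(P^\sigma\) with value \(I\) at zero. Both therefore equal \(F\). Together with \eqref{eq:reflection}, this gives \eqref{eq:symmetries} for \(F\), and we set \(g^{[\sigma]}=F\). The stated special values follow from uniqueness.

Let \(Q=hh^*\). On the boundary, \(g^{[\sigma]}\) and \(h^{[\sigma]}\) equal \(P^{\sigma/2}\) and \(Q^{\sigma/2}\), up to unitary factors on the right. The Cordes inequality \cite[Theorem IX.2.1]{Bha97} states that \(\|M^\sigma N^\sigma\|\leq\|MN\|^\sigma\) for positive definite \(M,N\) and \(\sigma\in[0,1]\). So, almost everywhere on \(\partial\D_R^+\),
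\begin{align*}
\big\|(g^{[\sigma]})^{-1}h^{[\sigma]}\big\|&=\|P^{-\sigma/2}Q^{\sigma/2}\|\leq\|P^{-1/2}Q^{1/2}\|^\sigma=\|g^{-1}h\|^\sigma,\\
\big\|(g^{[\sigma]})^{-1}g^{[\sigma']}\big\|&=\|P^{(\sigma'-\sigma)/2}\|=\|g\|^{|\sigma-\sigma'|}.
\end{align*}
The maximum principle and the symmetry about the real axis give both estimates.
\end{proof}

\subsection{A period problem}
\label{subsec:periods}

Set \(m=1\) if \(d\geq3\) and \(m=2\) if \(d=2\), so that \(p_d=1+m/2\). Fix \(p>p_d\). The functions \(\Imag z\) and \(\Imag z^{m+1}\) are harmonic and vanish on the real axis, but the second grows too fast for our purpose. A suitably placed branch point exchanges their two rates of growth. If the exchange is repeated along a geometric sequence of radii, both functions grow at nearly the mean rate \(1+m/2\).

\paragraph{A single exchange.}
For \(\theta\in(0,\pi/m)\), let
\[
q_\theta(\zeta)=1-2\cos(m\theta)\,\zeta^m+\zeta^{2m}.
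\]
This polynomial is positive on \(\R\) and has simple zeros. Its zeros in \(\C_+\) are \(e^{i\theta}\) and, when \(m=2\), also \(-e^{-i\theta}\). We integrate along the unit circle, with the root that is positive at \(1\), and define
\[
I_n(\theta):=\Imag\int_1^{e^{i\theta}}\frac{\zeta^n\,\dd\zeta}{\sqrt{q_\theta(\zeta)}}
=\int_0^\theta\frac{\cos\big((n+1-\frac m2)t\big)}{\sqrt{2(\cos mt-\cos m\theta)}}\,\dd t .
\]
The substitution \(t=\theta t'\) shows that these functions are continuous in \(\theta\).

\begin{lemma}\label{lem:signs}
There are \(0<\theta_-<\theta_+<\pi/m\) such that \(I_m(\theta_-)>0>I_m(\theta_+)\) and
\[
I_0+mI_{2m}>0>I_0+(m+2)I_{2m}\qquad\text{on }[\theta_-,\theta_+].
\]
\end{lemma}
\begin{proof}
The integrand of \(I_0\) is positive, so \(I_0>0\). The function \(I_m\) is positive for small \(\theta\) and negative near \(\pi/m\). Indeed, for \(m=1\) the substitution \(t'=\sin(t/2)\) gives \(I_1(\theta)=\frac\pi2\cos\theta\). For \(m=2\), the integrand is positive if \(\theta\leq\pi/4\). As \(\theta\to\pi/2\), the integral over \([0,\pi/4]\) stays bounded and the rest tends to \(-\infty\) by Fatou's lemma.

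Fix \(\theta'<\theta''\) with \(I_m(\theta')>0>I_m(\theta'')\). For small \(\eta>0\), let \(\theta_+\) be the first point after \(\theta'\) at which \(I_m=-\eta\). Let \(\theta_-\) be the last point before \(\theta_+\) at which \(I_m=\eta\). Then \(|I_m|\leq\eta\) on \([\theta_-,\theta_+]\subset[\theta',\theta'']\). Integrating the identity
\[
\frac{\dd}{\dd\zeta}\big(\zeta\sqrt{q_\theta}\big)=\frac{1-(m+2)\cos(m\theta)\,\zeta^m+(m+1)\zeta^{2m}}{\sqrt{q_\theta}}
\]
gives \(I_0-(m+2)\cos(m\theta)I_m+(m+1)I_{2m}=0\). On \([\theta_-,\theta_+]\), we therefore have
\[
I_0+sI_{2m}=\Big(1-\frac s{m+1}\Big)I_0+O(\eta),\qquad s\in\{m,m+2\}.
\]
Since \(I_0\) is bounded away from zero on \([\theta',\theta'']\), it suffices to take \(\eta\) small.
\end{proof}

\paragraph{Infinitely many exchanges.}
Let \(K\) be large, with \(K^{p-p_d}\geq2\), and put \(r_j=K^j\) for \(j\geq1\). Given parameters \((\theta_j,s_j)\) in the rectangle \(\mathcal B=[\theta_-,\theta_+]\times[m,m+2]\), define the entire functions
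\begin{gather*}
\Delta(z)=\prod_{j\geq1}q_{\theta_j}(z/r_j),\\
Y_1(z)=\prod_{j\text{ odd}}\big(1+s_j(z/r_j)^{2m}\big),\qquad
Y_2(z)=z^m\prod_{j\text{ even}}\big(1+s_j(z/r_j)^{2m}\big).
\end{gather*}
They are real on \(\R\), where \(\Delta>0\), and they are even if \(m=2\).

\begin{lemma}[Real periods]\label{lem:periods}
If \(K\) is large enough, the parameters can be chosen so that, for \(a\in\{1,2\}\) and all \(j\geq1\),
\begin{equation}\label{eq:periods}
\Imag\int_{r_j}^{r_je^{i\theta_j}}\frac{Y_a(z)}{\sqrt{\Delta(z)}}\,\dd z=0,
\end{equation}
where the integral is along \(|z|=r_j\). Moreover, with \(C\) independent of \(j\),
\begin{equation}\label{eq:growth}
|Y_a(z)|\,|\Delta(z)|^{-1/2}\leq C|z|^{p-1}\qquad\text{for }|z|=K^{j+1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Write \(z=r_j\zeta\) with \(K^{-1/2}\leq|\zeta|\leq K^{1/2}\). In the three products, each factor of index \(l\neq j\) equals its dominant monomial times \(1+O(K^{1/2-|l-j|})\). This monomial is the constant term if \(l>j\) and the leading term if \(l<j\). Collecting the monomials gives
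\begin{equation}\label{eq:local-form}
\frac{Y_a(z)}{\sqrt{\Delta(z)}}=\pm C_{a,j}\,\frac{\nu_{a,j}(\zeta)}{\sqrt{q_{\theta_j}(\zeta)}}\,\big(1+\varepsilon_{a,j}(\zeta)\big),\qquad|\varepsilon_{a,j}|\leq CK^{-1/2},
\end{equation}
with an absolute constant \(C\). Here \(C_{1,1}=1\), \(C_{2,1}=K^m\) and
\[
\begin{cases}
\nu_{a,j}=1+s_j\zeta^{2m},\quad C_{a,j+1}=s_jK^mC_{a,j}&\text{if }j\equiv a\pmod 2,\\
\nu_{a,j}=\zeta^m,\quad C_{a,j+1}=C_{a,j}&\text{otherwise}.
\end{cases}
\]
Since \(s_j\leq4\), we have \(C_{a,j}\leq(4K^m)^{1+j/2}=4K^m(2K^{p_d-1})^j\leq4K^mK^{(p-1)j}\). This proves \eqref{eq:growth}, with a constant depending on \(K\).

By \eqref{eq:local-form}, the two conditions \eqref{eq:periods} of index \(j\) read \(\alpha_j=\beta_j=0\), where
\[
\alpha_j=I_m(\theta_j)+O(K^{-1/2}),\qquad\beta_j=I_0(\theta_j)+s_jI_{2m}(\theta_j)+O(K^{-1/2}).
\]
The errors are uniform in \(j\) and in all the parameters. The products converge uniformly in the parameters, so \(\alpha_j\) and \(\beta_j\) are continuous on \(\mathcal B^{\mathbb N}\) for the product topology. By \cref{lem:signs}, for large \(K\) the function \(\alpha_j\) is positive when \(\theta_j=\theta_-\) and negative when \(\theta_j=\theta_+\). Likewise, \(\beta_j\) is positive when \(s_j=m\) and negative when \(s_j=m+2\).

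Consider the map which replaces every \((\theta_j,s_j)\) by the point of \(\mathcal B\) nearest to \((\theta_j+\alpha_j,s_j+\beta_j)\). It is a continuous map of the compact convex set \(\mathcal B^{\mathbb N}\) into itself. By the Schauder--Tychonoff theorem, it has a fixed point. The sign conditions prevent any coordinate of this point from being an endpoint of its interval. Hence all \(\alpha_j\) and \(\beta_j\) vanish there.
\end{proof}

Fix such parameters, and let \(\mathcal Z\) be the set of zeros of \(\Delta\) in \(\C_+\). Remove from \(\C_+\) the closed arcs of integration in \eqref{eq:periods} and, if \(m=2\), their reflections in the imaginary axis. We call these arcs \emph{slits}. They are disjoint, and their tips are the points of \(\mathcal Z\). The remaining domain \(\Omega\) is simply connected. Let \(w\) be the branch of \(\sqrt\Delta\) on \(\Omega\) with \(w(0)=1\). For \(x\in\R^2\), set
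\[
f_x(z)=\int_0^z\frac{x_1Y_1(\zeta)+x_2Y_2(\zeta)}{w(\zeta)}\,\dd\zeta,\qquad h_x=\Imag f_x .
\]
The singularities of the integrand are integrable, so \(h_x\) is bounded on bounded sets.

\begin{claim}\label{claim:harmonic}
The function \(h_x\) vanishes on the real axis, and the boundary values of the pair \((w,h_x)\) on the two sides of a slit are negatives of each other. We have
\begin{equation}\label{eq:h-growth}
|h_x(z)|\leq C|x||z|^p\qquad\text{for }|z|=K^{j+1/2},\ j\geq1 .
\end{equation}
There are \(z_1,z_2\in\Omega\) for which the linear map \(x\mapsto(h_x(z_1),h_x(z_2))\) is invertible.
\end{claim}
\begin{proof}
The zeros of \(\Delta\) are simple, so \(w\) and \(f_x'\) change sign across each slit. Follow the boundary of \(\Omega\) from the origin, where \(h_x=0\). Along real segments \(f_x'\) is real, so \(h_x\) is constant. By \eqref{eq:periods}, which holds on the reflected slits by symmetry, \(h_x\) takes the same value at the foot and at the tip of either side of a slit. Hence \(h_x\) vanishes on the real axis and at all tips. Integrating from a tip shows that its values on the two sides of the slit are opposite.

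The half-circles \(|z|=K^{j+1/2}\) lie in \(\Omega\), and integrating \eqref{eq:growth} along them gives \eqref{eq:h-growth}. Finally, \(Y_1\) and \(Y_2\) are linearly independent. So \(x\mapsto h_x\) is injective, which gives the last assertion.
\end{proof}

\subsection{Construction of the plane}
\label{subsec:plane}

\paragraph{A singular model.}
Define the positive definite matrices
\[
H_x=\begin{pmatrix}|w|\cosh2h_x&\dfrac{w}{|w|}\sinh2h_x\\[2mm]\dfrac{\bar w}{|w|}\sinh2h_x&|w|^{-1}\cosh2h_x\end{pmatrix},\qquad\det H_x=1 .
\]
They are unchanged when \(w\) and \(h_x\) both change sign. By \cref{claim:harmonic}, \(H_x\) therefore extends continuously to \(\overline{\C_+}\setminus\mathcal Z\), and \(H_x=H_0\) on \(\R\). Near any point of \(\C_+\setminus\mathcal Z\), we have \(H_x=E_xE_x^*\) with the holomorphic matrix
\[
E_x=\begin{pmatrix}w^{1/2}&0\\0&w^{-1/2}\end{pmatrix}\exp\begin{pmatrix}0&-if_x\\-if_x&0\end{pmatrix}.
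\]
Near a point of a slit, \(w\) and \(f_x\) are here continued analytically from one side. Note that
\begin{equation}\label{eq:model-distance}
\log\|E_x^{-1}E_{x'}\|=|h_{x'-x}| .
\end{equation}

The matrices \(E_x\) are multivalued and singular on \(\mathcal Z\). We replace them by factors, and control the error by the Green potential
\[
G(z)=\sum_{b\in\mathcal Z}\log\Big|\frac{z-\bar b}{z-b}\Big| .
\]
The term belonging to \(b\) is non-negative and at most \(\log\frac{1+t}{1-t}\), where \(t=\min\{|z/b|,|b/z|\}\). So \(G\) is finite and harmonic on \(\C_+\setminus\mathcal Z\), and it is bounded on the union of the half-circles \(|z|=K^{j+1/2}\).

\paragraph{Removing the singularities.}
Let \(R=K^{n+1/2}\) with \(n\geq2\), and let \(F_x\) be a factor of the restriction of \(H_x\) to \(\partial\D_R^+\). Near the origin, \(E_0\) is holomorphic with \(E_0(0)=I\), and \(E_0^{-1}F_x\) is unitary on the real axis. So \(F_x\) extends across the origin with a unitary value there, and we normalise it by \(F_x(0)=I\). The function \(\det F_x\) and its inverse are bounded and have modulus one on the boundary. Hence \(\det F_x\equiv1\). The function
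\[
Q_x:=F_0^{-1}F_x
\]
is unitary on the diameter, and extends by \eqref{eq:reflection} to a holomorphic map \(\D_R\to\mathrm{SL}_2(\C)\).

\begin{claim}\label{claim:comparison}
For all \(x,x'\in\R^2\),
\begin{equation}\label{eq:comparison}
\big|\log\|Q_x^{-1}Q_{x'}\|-|h_{x'-x}|\big|\leq\tfrac12G\qquad\text{on }\Omega\cap\D_R .
\end{equation}
If \(m=2\), then also
\begin{equation}\label{eq:parity}
Q_x(-z)=\Theta Q_x(z)\Theta^{-1},\qquad\Theta:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
\end{claim}
\begin{proof}
The function
\[
\psi:=\log\|F_x^{-1}E_x\|=\tfrac12\log\big\|F_x^{-1}H_x(F_x^{-1})^*\big\|
\]
is single-valued and subharmonic on \(\D_R^+\setminus\mathcal Z\), and its boundary values vanish almost everywhere. Near \(b\in\mathcal Z\), we have \(\|H_x\|=O(|z-b|^{-1/2})\). So \(\psi-G/4\) is bounded above, and it extends subharmonically across \(\mathcal Z\). The maximum principle gives \(\psi\leq G/4\), a bound which depends neither on \(x\) nor on \(R\).

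A matrix in \(\mathrm{SL}_2(\C)\) has the same norm as its inverse. Thus \eqref{eq:comparison} follows from \eqref{eq:model-distance} and
\[
Q_x^{-1}Q_{x'}=(F_x^{-1}E_x)(E_x^{-1}E_{x'})(F_{x'}^{-1}E_{x'})^{-1}.
\]

If \(m=2\), then \(w(-\bar z)=\overline{w(z)}\) and \(h_x(-\bar z)=h_x(z)\), so \(H_x(-\bar z)=\overline{H_x(z)}\). By uniqueness of the normalised factor, \(F_x\) has the same symmetry, and hence so does \(Q_x\). Combining this with \eqref{eq:reflection} gives \(Q_x(-z)=(Q_x(z)^T)^{-1}\). This is \eqref{eq:parity}, because \(\det Q_x=1\).
\end{proof}

\begin{proof}[Proof of \cref{prop:plane}]
Use \eqref{eq:comparison} and \eqref{eq:h-growth} on the half-circles \(|z|=K^{j+1/2}\) inside \(\D_R\). By \eqref{eq:reflection} and the maximum principle,
\begin{equation}\label{eq:Q-growth}
\sup_{\D_r}\log\|Q_x^{-1}Q_{x'}\|\leq C(1+|x-x'|\,r^p),\qquad1\leq r\leq R/K^2,
\end{equation}
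with \(C\) independent of \(R\), \(x\) and \(x'\). Since \(Q_0=I\), the functions \(Q_x\) form a normal family as \(n\to\infty\), for each \(x\). Pass to the limit along one free ultrafilter on \(\mathbb N\), and keep the notation \(Q_x\). These are now entire maps into \(\mathrm{SL}_2(\C)\), unitary on \(\R\), with \(Q_x(0)=I\). They satisfy \eqref{eq:comparison} on \(\Omega\) and \eqref{eq:Q-growth} for all \(r\geq1\). If \(m=2\), they also satisfy \eqref{eq:parity}.

Identify \(\R^4=\R e_0\oplus\R^3\) with the quaternions \(\R I\oplus\mathfrak{su}(2)\). Its complexification is \(\mathrm{Mat}_2(\C)\), the quadratic form is the determinant, and \(J\) sends a matrix to its adjugate. Define
\[
g_x(z)\,\xi:=Q_x(z)\,\xi\,Q_x(-z)^{-1},\qquad\xi\in\mathrm{Mat}_2(\C).
\]
This linear map preserves the determinant, and it preserves the quaternions when \(z\) is real. The adjugate reverses products and inverts elements of \(\mathrm{SL}_2(\C)\), so \(Jg_x(z)J=g_x(-z)\). Hence \(g_x\in\cG_\infty\) for \(d=3\). For \(d>3\), we extend \(g_x\) by the identity on the remaining coordinates. For \(d=2\), \eqref{eq:parity} and \(\Theta^2=-I\) show that \(g_x(z)\) fixes \(\Theta\in\mathfrak{su}(2)\). We then restrict \(g_x\) to the orthogonal complement \(\R e_0\oplus\R^2\) of \(\Theta\).

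Put \(Q=Q_x^{-1}Q_{x'}\). Then \(\|g_x(z)^{-1}g_{x'}(z)\|\leq\|Q(z)\|\|Q(-z)\|\), so \eqref{eq:Q-growth} gives \ref{it:upper}. If \(g_x=g_{x'}\), then \(Q(z)\xi=\xi Q(-z)\) for all \(\xi\). This forces \(Q(z)\) to be scalar, and hence \(Q\equiv I\). By \eqref{eq:comparison}, \(|h_{x'-x}(z_i)|\leq G(z_i)/2\) at the two points of \cref{claim:harmonic}. This bounds \(|x-x'|\) and proves \ref{it:lower}.
\end{proof}

\appendix

\section{Proof of the lemma on subharmonic functions}
\label{app:subharmonic}

We prove \cref{lem:subharmonic}. By reflection, the harmonic measure of \(\D_R^+\) seen from \(z\) has, on the half-circle, the density
\[
\frac{R^2-|z|^2}{2\pi}\left(\frac1{|Re^{i\theta}-z|^2}-\frac1{|Re^{i\theta}-\bar z|^2}\right)
=\frac{2R\,(R^2-|z|^2)\Imag z\,\sin\theta}{\pi\,|Re^{i\theta}-z|^2\,|Re^{i\theta}-\bar z|^2}
\]
with respect to \(\dd\theta\). For \(|z|\leq R/2\), this is bounded above and below by absolute multiples of \(R^{-1}\Imag z\,\sin\theta\). The upper bound gives \ref{it:poisson}. For \ref{it:quadrant}, rotate to the first quadrant, apply \ref{it:poisson} to \(\max\{u(\sqrt z),0\}\), and let \(R\to\infty\).

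For \ref{it:type}, set \(w=\tau\Imag z-u\). This function is superharmonic. It is non-negative by \ref{it:quadrant}, applied to \(-w\) in both upper quadrants. By the definition of \(\tau\),
\begin{equation}\label{eq:inf-zero}
\inf_{y>0}w(iy)/y=0 .
\end{equation}
The lower bound on the density gives, for \(R\geq2y\),
\[
\frac1R\int_0^\pi w(Re^{i\theta})\sin\theta\,\dd\theta\leq C\,\frac{w(iy)}y .
\]
By \eqref{eq:inf-zero}, the left-hand side tends to zero as \(R\to\infty\). This proves the second convergence in \ref{it:type}.

Suppose that the first convergence fails. Then there are \(\varepsilon>0\) and arbitrarily large \(R\) for which the compact set \(E=\{s\in[R,2R]\mid w(is)\geq\varepsilon R\}\) has measure at least \(\varepsilon R\). The potential
\[
\Pi(z)=\int_E\log\Big|\frac{z+is}{z-is}\Big|\,\dd s
\]
is continuous on \(\overline{\C_+}\) and harmonic off \(iE\). It vanishes on \(\R\) and at infinity, and it is at most \(CR\) on \(iE\), with an absolute constant \(C\). The minimum principle gives \(w\geq\varepsilon\Pi/C\). At \(z=iy\) with \(y<R\), the integrand is at least \(y/R\). Hence \(w(iy)\geq\varepsilon^2y/C\). As \(R\) is arbitrarily large, this holds for all \(y>0\), which contradicts \eqref{eq:inf-zero}. \qed

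\end{document}
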